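\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\title{Exact eikonal amplitudes from nonlinear backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamo, Cristofoli and Tourkine found that one-to-one scalar scattering on a stationary space-time takes eikonal form when the metric is linearized and the WKB and small-angle approximations are made. We determine what becomes of this result without these approximations. At any fixed energy, the amplitude on the nonlinear background is a smooth function plus two branch-point singularities, $(-t)^{-1+\im\alpha}$ and $(-t)^{-1/2+\im\alpha}$, with smooth coefficients. For a vacuum exterior with arbitrary multipole moments, we obtain both coefficients in closed form on the complex cone $t=0$, to all orders in $G$, $\hbar$ and the multipoles. The first is a holomorphic ``single copy'' of the linearized eikonal amplitude, and it receives no corrections. The second is absent from the linearized eikonal amplitude. It follows that Kawai-Lewellen-Tye-like factorization is not special to Kerr, and that small-angle scattering at one energy determines every multipole moment. For Kerr, the first coefficient is a single confluent hypergeometric function.
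\end{abstract}

\section{Introduction}

Small-angle gravitational scattering is governed by the eikonal amplitude, the Fourier transform of an exponentiated tree-level phase (see~\cite{DHRV} for a review). One way to obtain it is to let a single particle scatter on the space-time sourced by the other, as 't~Hooft did for the shockwave~\cite{tHooft} and Kabat and Ortiz did for Schwarzschild~\cite{KO}.

Adamo, Cristofoli and Tourkine~\cite{ACT} extended this picture to all stationary backgrounds; see also~\cite{ACT2,ABTZ}. Using a linearized metric, a first-order WKB wave and a small-angle approximation, they showed that the $1\to1$ amplitude has eikonal form. For Kerr, they evaluated it to all orders in the spin $a$ as a bilinear in confluent hypergeometric functions, resembling the Kawai-Lewellen-Tye (KLT) relations~\cite{KLT}.

This leaves open how much of the formula is true of the actual space-time. The spin enters through powers of $qa$, where $q$ is the momentum transfer, while the neglected nonlinearities start at relative order $qGM$. A black hole has $|a|\le GM$, so even the first spin correction is no larger than what has been dropped.

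Much is now known beyond the linearized level. The Kerr eikonal phase has been resummed in spin at fixed low orders in $G$~\cite{Vines,GOV,AHH,HM,BCPZ}. Wave scattering on Kerr has been matched to amplitudes in the low-frequency expansion~\cite{BGKV}. For gravitons, Carmi has identified the function space at every fixed order in $G$ and $a$, with explicit results at all angles through $G^7a^2$~\cite{Carmi}. The leading forward divergence of the graviton amplitude has been resummed into a spin-independent Newtonian factor, with the spin-dependent terms left perturbative~\cite{BCES,BCPSS}. We know of no closed formula for the forward singularity that holds to all orders in both $G$ and spin, or for general multipoles.

\medskip

This paper gives such a formula for a scalar probe. We show that the exact amplitude has the form
\begin{equation}\label{main}
f(q)=f_{\rm C}(q)\,\big[H_1(q)+|q|\,H_2(q)\big]+f_{\rm reg}(q)\,,
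\end{equation}
where $f_{\rm C}\propto|q|^{-2+2\im\alpha}$ is the Coulomb amplitude and $H_1,H_2,f_{\rm reg}$ are smooth at $q=0$. The interior, including any horizon, affects only the smooth remainder. We then compute the Taylor series of $H_1$ and $H_2$ on the complex cone $q^2=0$. In terms of real kinematics, this gives the highest azimuthal harmonic, and the next one down, at every order of the singular small-angle expansion. The answer is \eqref{H1}--\eqref{H2}, with the vacuum phases \eqref{F1vac}--\eqref{Kll}. For example, a wave incident on Kerr from any direction $n$ has
\begin{equation}\label{introKerr}
H_1\big|_{q^2=0}=\e^{\im\, q\cdot(a\times n)}\;{}_1F_1\big(\im\alpha_+;\,\im\alpha;\,-2\im\, q\cdot(a\times n)\big)\,,
\end{equation}
with the couplings $\alpha=\alpha_++\alpha_-$ of~\cite{ACT}. Neither $GM\omega$ nor $a\omega$ is assumed to be small or large.

The proof has an analytic step and an algebraic step. The analytic step adapts the approximate-eigenfunction method of Isozaki and Kitada~\cite{IK} and Yafaev~\cite{Yafaev}. It is well known that the singularities of a scattering matrix are fixed recursively by the asymptotics of the potential or metric~\cite{MZ,Vasy,LOSZ}, and can be used to recover those asymptotics~\cite{JS,WY}. What is new here is the algebraic step, which solves the recursion to all orders in two sectors. It uses a grading by dimension minus spin, which we call twist, as in the light-cone operator expansion. That nonlinearities do not feed the highest harmonics of the \emph{metric} is the basis of Thorne's definition of multipole moments~\cite{Thorne}; see also~\cite{BH}. We show that the amplitude inherits this property.

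\medskip

Section~\ref{sec:setup} specifies the backgrounds and defines the amplitude. Section~\ref{sec:warm} is a warm-up, in which we factorize the linearized eikonal amplitude for arbitrary multipoles. Section~\ref{sec:general} proves \eqref{main} without using field equations. Section~\ref{sec:vac} evaluates the result in vacuum, and Section~\ref{sec:Kerr} specializes to Kerr. Section~\ref{sec:disc} discusses the scope of the results, and Appendix~\ref{app} contains an estimate used in the proof.

We use signature $(+,-,-,-)$ and set $G=\hbar=1$. Dot products and $\nabla$ are Euclidean unless the metric $\gamma$ is indicated, and $(\nu)_j=\Gamma(\nu+j)/\Gamma(\nu)$.

\section{Exact amplitudes on stationary space-times}\label{sec:setup}

\paragraph{Backgrounds.} Outside a large ball, $r=|x|>R$, write the metric as
\begin{equation}\label{metric}
\dd s^2=\e^{2U}(\dd x^0+\beta_i\,\dd x^i)^2-\e^{-2U}\gamma_{ij}\,\dd x^i\dd x^j\,,\qquad \gamma_{ij}=\delta_{ij}+k_{ij}\,.
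\end{equation}
Consider tensor fields whose Cartesian components have large-$r$ expansions in terms homogeneous of integer degree $-j$, which may be differentiated term by term. Such a field belongs to the class $\cD_d$ if its term of degree $-j$ contains only total angular momenta $J\le j-d$. Addition of angular momenta gives
\begin{equation}
\cD_d\cdot\cD_{d'}\subset\cD_{d+d'}\,,\qquad \nabla\cD_d\subset\cD_{d+1}\,.
\end{equation}
We assume that
\begin{equation}\label{adapted}
U,\beta\in\cD_1\,,\qquad k\in\cD_2\,,\qquad U=-\frac Mr+O(r^{-2})\,,\qquad \beta=O(r^{-2})\,,\qquad M>0\,.
\end{equation}
This is the standard multipole form of an asymptotically flat stationary vacuum metric~\cite{Thorne,SB}.\footnote{Thorne's ACMC conditions require only $k\in\cD_1$. In vacuum the Ricci tensor of $\gamma$ lies in $\cD_4$, by \eqref{Ernst}. The terms of $k$ with $J=j-1$ therefore have vanishing linearized Ricci tensor. In three dimensions they are pure gauge, and a shift of $x$ by a vector field in $\cD_0$ removes them.} We verify it directly for Kerr in Section~\ref{sec:Kerr}.

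\paragraph{Wave equation.} Take a scalar of mass $m\ge0$ and frequency $\omega>m$, and define
\begin{equation}
p=\sqrt{\omega^2-m^2}\,,\qquad v=\frac p\omega\,,\qquad \lambda=\frac{2\omega^2-m^2}{p}\,,\qquad \alpha=\lambda M>0\,.
\end{equation}
The Klein-Gordon equation for $\e^{-\im\omega x^0}\Phi(x)$ is exactly $P\Phi=0$, where
\begin{equation}\label{P}
P=\frac1{\sqrt\gamma}(\partial_i-\im A_i)\sqrt\gamma\,\gamma^{ij}(\partial_j-\im A_j)+W\,,\qquad A=-\omega\beta\,,\quad W=\omega^2\e^{-4U}-m^2\e^{-2U}\,.
\end{equation}
Note that $W=p^2+2p\alpha/r+O(r^{-2})$.

\paragraph{The amplitude.} Scattering states are solutions $\Phi(x;n)$ in $r>R$, labelled by the incident direction $n\in S^2$. We require them to be continuous in $(x,n)$ and bounded by a power of $r$, uniformly in $n$. For smooth $\eta$, the wave packet $\Phi[\eta]=\int\dd\Omega_n\,\eta(n)\Phi(x;n)$ must behave as
\begin{equation}\label{asym}
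\Phi[\eta]=\frac{2\pi}{\im pr}\Big(\e^{\im\vartheta}\,(S\eta)(\hat x)-\e^{-\im\vartheta}\,\eta(-\hat x)\Big)+o(r^{-1})\,,\qquad \vartheta=pr+\alpha\log 2pr\,,
\end{equation}
in $L^2(S^2)$, with the corresponding formula for the gradient. This defines the operator $S$. The amplitude is its kernel,
\begin{equation}
f(n',n)=\frac{2\pi}{\im p}\,S(n',n)\,,\qquad n'\ne n\,.
\end{equation}
The normalization of~\cite{ACT} is $\mathcal M=8\pi Mf$.

The physical states are selected by a condition in the interior, such as regularity inside a star or ingoing behaviour at a horizon. We assume that they exist at the frequency $\omega$, and use nothing else about the interior. In particular, $S$ need not be unitary.

\paragraph{Kinematics.} Choose axes with $n=e_3$ and write
\begin{equation}
x=(b,x_3)\,,\quad pn'=(q,p_3')\,,\quad z=b_1+\im b_2\,,\quad w=\tfrac12(q_1-\im q_2)\,.
\end{equation}
Then $q\cdot b=wz+\bar w\bar z$ and $q^2=4w\bar w$, while $-t=q^2+O(q^4)$. The complex cone $t=0$ thus consists of the lines $\bar w=0$ and $w=0$. For a smooth function $H(q)$, the symbol $H|_{\bar w=0}$ means its Taylor series in $w,\bar w$ with $\bar w$ set to zero.

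\section{Warm-up: the linearized eikonal as a double copy}\label{sec:warm}

The amplitude found in~\cite{ACT} is, for $q\neq0$,
\begin{equation}
f_{\rm eik}(q)=\frac{p}{2\pi\im}\int\dd^2b\;\e^{-\im q\cdot b}\,\e^{\im\chi_{\rm lin}(b)}\,,
\end{equation}
where $\chi_{\rm lin}$ is a straight-line integral of the linearized metric. If the source lies in $r<R$, then $\chi_{\rm lin}$ is real and harmonic for $|z|>R$. Setting the infrared scale equal to $p$, we have there
\begin{equation}
\chi_{\rm lin}=-2\alpha\log p|z|+F_1(z)+\bar F_1(\bar z)\,.
\end{equation}
Here $F_1$ is a convergent series in $1/z$ without constant term, and $\bar F_1$ has the conjugate coefficients.

Applying $\partial_z^j\partial_{\bar z}^{j'}$ to $|z|^{-2\nu}$, whose Fourier transform is standard, gives
\begin{equation}\label{FT}
\int\dd^2b\;\e^{-\im q\cdot b}\,\frac{|z|^{-2\nu}}{z^{j}\,\bar z^{j'}}=\pi\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\left(\frac4{q^2}\right)^{1-\nu}\frac{(-\im w)^j}{(\nu)_j}\,\frac{(-\im\bar w)^{j'}}{(\nu)_{j'}}\,,
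\end{equation}
where the integrand is defined as a distribution by continuation in $\nu$. It is therefore convenient to introduce
\begin{equation}\label{Borel}
\cB_\nu\Big[\sum_j e_jz^{-j}\Big](w)=\sum_j e_j\,\frac{(-\im w)^j}{(\nu)_j}\,,\qquad
f_{\rm C}=\frac{\alpha}{2p}\,\frac{\Gamma(1-\im\alpha)}{\Gamma(1+\im\alpha)}\left(\frac{4p^2}{q^2}\right)^{1-\im\alpha}.
\end{equation}
The transform $\cB_\nu$ maps series that converge near $z=\infty$ to entire functions.

Fix $R_1>R$ and expand $\e^{\im F_1}\e^{\im\bar F_1}$ in the region $|z|\ge R_1$, where the series converges absolutely and uniformly. Each term contributes \eqref{FT} at $\nu=\im\alpha$, minus the same integral over the disc $|z|<R_1$. On expanding the plane wave, the disc integral becomes a power series in $w,\bar w$ with denominators of the form $(\text{integer})-\im\alpha$. It is therefore entire, and bounded by $\frac\pi\alpha R_1^{2-j-j'}\e^{R_1(|w|+|\bar w|)}$. The sum over $j,j'$ of these disc terms converges to an entire function. The integral of $\e^{\im\chi_{\rm lin}}$ itself over the disc is also entire, so
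\begin{equation}\label{double}
f_{\rm eik}=f_{\rm C}\;\cB_{\im\alpha}\big[\e^{\im F_1}\big](w)\;\cB_{\im\alpha}\big[\e^{\im\bar F_1}\big](\bar w)+\text{entire}\,.
\end{equation}
For every compact source, the singular part of the eikonal amplitude is $f_{\rm C}$ times a single product of a holomorphic and an antiholomorphic factor. We now show that each factor survives unchanged in the nonlinear theory.

\section{The forward singularity on nonlinear backgrounds}\label{sec:general}

\paragraph{Result.} \emph{On any background obeying \eqref{adapted}, the exact amplitude has the form \eqref{main} near $q=0$, with $H_1$, $H_2$ and $f_{\rm reg}$ smooth. Moreover,}
\begin{align}
H_1\big|_{\bar w=0}&=\cB_{\im\alpha}\big[\e^{\im F_1}\big](w)\,,\label{H1}\\
H_2\big|_{\bar w=0}&=\frac{\Gamma(1+\im\alpha)\,\Gamma(\frac12-\im\alpha)}{2\alpha\,\Gamma(1-\im\alpha)\,\Gamma(\frac12+\im\alpha)}\;\cB_{\frac12+\im\alpha}\big[F_2\,\e^{\im F_1}\big](w)\,.\label{H2}
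\end{align}
\emph{The power series $F_1$ and $F_2$ in $1/z$ are given by \eqref{F1} and \eqref{F2}. They are respectively linear and at most quadratic in $U,\beta,k$. The line $w=0$ is described by the mirror formulae, with $(z,w)\leftrightarrow(\bar z,\bar w)$.}

\medskip

Since $\alpha$ is real and nonzero, the powers $|q|^{2\im\alpha+j}$ cannot mix with those of $f_{\rm reg}$. The Taylor series of $H_1$ and $H_2$ are thus uniquely determined by $f$ at real angles.

\subsection{Asymptotic states to all orders}

We look for in- and out-waves $\e^{\im pn\cdot x}u_\mp(x;n)$ with $u_\pm=\e^{\im\Theta_\pm}$. In terms of $\Pi=\nabla\Theta-A$, the wave equation reads
\begin{equation}\label{HJ}
\gamma^{ij}(pn+\Pi)_i(pn+\Pi)_j-\im\,\mathrm{div}_\gamma(pn+\Pi)=W\,.
\end{equation}
We solve it as a series in $1/r$,
\begin{equation}\label{Theta}
\Theta_\pm\sim\pm\alpha\log(pr\pm p\,n\cdot x)+\sum_{j\ge1}\Theta_{\pm,j}\,,
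\end{equation}
with $\Theta_{\pm,j}$ homogeneous of degree $-j$. The logarithm solves \eqref{HJ} at degree $-1$. At degree $-j-1$ the equation is $n\cdot\nabla\Theta_{\pm,j}=G_{\pm,j}$, where the right side involves only earlier terms. We take
\begin{equation}
\Theta_{\pm,j}(x)=\int_{\pm\infty}^0\dd y\;G_{\pm,j}(x+yn)\,.
\end{equation}
This converges for $j\ge1$, so no further logarithms arise, and it is smooth away from the half-axis $\hat x=\mp n$.

By Borel's lemma, there are functions with the expansions \eqref{Theta} on the cones $\pm n\cdot\hat x\ge-\frac34$, depending smoothly on $n$. On these cones $P(\e^{\im pn\cdot x}u_\pm)$ is \emph{negligible}. By this we mean that it decays faster than any power of $r$, together with all its derivatives in $x$ and $n$.

To continue the in-wave into the forward region, we match it to a superposition of out-waves,
\begin{equation}\label{superp}
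\e^{\im px_3}\,\tilde u(x;n)=\int\frac{\dd^2q}{(2\pi)^2}\;\zeta(q)\,\hat s(q)\;\e^{\im pn'\cdot x}\,u_+(x;n')\,.
\end{equation}
Here $\zeta$ is a smooth radial cutoff, equal to one near $q=0$ and supported in $|q|<p/10$. The weight $\hat s$ is the Fourier transform of a smooth function $s(b)$, which has an expansion in homogeneous terms of degrees $-2\im\alpha-j$, $j\geq0$. For any such $s$, \eqref{superp} solves the wave equation up to a negligible error in $n\cdot\hat x\ge-\frac12$.

Appendix~\ref{app} shows that in the region $\cC=\{|n\cdot\hat x|\le\frac12\}$,
\begin{equation}\label{expansion}
\tilde u\sim\sum_\mu\frac1{\mu!}\;\partial_q^\mu\Big[\e^{\im(p_3'-p)x_3}\,u_+(x;n')\Big]_{q=0}\;(-\im\partial_b)^\mu s(b)\,,
\end{equation}
where $\mu$ is a multi-index. We fix the expansion of $s$ by requiring $\tilde u\sim u_-$ on the plane $x_3=0$:
\begin{equation}\label{match}
\sum_\mu\frac1{\mu!}\;\partial_q^\mu u_+(b,0;n')\big|_{q=0}\;(-\im\partial_b)^\mu s(b)\sim u_-(b,0;n)\,.
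\end{equation}
The leading term on the left is $|pz|^{\im\alpha}s$, and all the others have lower degree. Hence \eqref{match} has a unique series solution, $s\sim|pz|^{-2\im\alpha}+\cdots$. We again realize it by Borel's lemma, smoothly in $n$.

The two waves then agree throughout $\cC$. Indeed, the expansions of $\tilde u$ and $u_-$ both solve the wave equation formally. The leading term $T$ of their difference therefore obeys $\partial_3T=\im\alpha T/r$. It vanishes at $x_3=0$, so $T=0$, and $\tilde u-u_-$ is negligible in $\cC$.

We can now glue the waves together:
\begin{equation}\label{Phi0}
\Phi_0(x;n)=\zeta_1(r)\,\e^{\im pn\cdot x}\Big[\big(1-\zeta_2(n\cdot\hat x)\big)\,u_-+\zeta_2(n\cdot\hat x)\,\tilde u\Big]\,.
\end{equation}
The smooth cutoff $\zeta_1$ rises from $0$ to $1$ between $2R$ and $3R$, and $\zeta_2$ does so between $-\frac14$ and $\frac14$. By construction, $P\Phi_0$ is negligible in all directions. The function $\Phi_0$ and its $n$-derivatives are polynomially bounded.

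\subsection{The boundary term at infinity}

We first show that $\Phi_0$ obeys \eqref{asym} with $S$ replaced by
\begin{equation}\label{S0}
S_0(n',n)=\frac{p\,p_3'}{4\pi^2}\,\zeta(q)\,\hat s(q)\,.
\end{equation}
This is the kernel of a pseudodifferential operator, so $S_0$ maps smooth functions to smooth functions. Integrate \eqref{Phi0} against $\eta(n)$ and apply stationary phase. The first term has only the stationary point $n=-\hat x$ in its support. There $u_-\simeq(2pr)^{-\im\alpha}$, which gives the incoming wave in \eqref{asym}. Since $\dd^2q=p\,p_3'\,\dd\Omega_{n'}$, the second term is
\begin{equation}
\int\dd\Omega_{n'}\;\e^{\im pn'\cdot x}\,u_+(x;n')\int\dd\Omega_n\,S_0(n',n)\,\zeta_2(n\cdot\hat x)\,\eta(n)\,.
\end{equation}
Its only stationary point is $n'=\hat x$. There $u_+\simeq(2pr)^{\im\alpha}$, and $\zeta_2=1$ on the support of $S_0$. This gives the outgoing wave, with coefficient $S_0\eta$.

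To compare $S_0$ with $S$, repeat the construction with $A\to-A$ and incident direction $-n'$, and take the complex conjugate. Call the result $\Phi_1(x;n')$. Then $P\Phi_1$ is negligible, and the packet $\Phi_1[\eta']$ has outgoing coefficient $\eta'$.

Now apply Green's identity to $\Phi_1[\eta']$ and $(\Phi-\Phi_0)[\eta]$. There is no inner boundary term, because $\Phi_1$ vanishes for $r<2R$. The second packet is purely outgoing, so the boundary term at infinity is $\frac{8\pi^2\im}{p}\langle\eta',(S-S_0)\eta\rangle$. As $\eta$ and $\eta'$ are arbitrary, we obtain the exact identity
\begin{equation}\label{exact}
f(n',n)=\frac{p_3'}{2\pi\im}\,\zeta(q)\,\hat s(q)+\frac1{4\pi}\int\dd^3x\,\sqrt\gamma\,\Big[\,\overline{\Phi_1}\,P\Phi_0+\overline{P\Phi_1}\,(\Phi-\Phi_0)\Big]\,.
\end{equation}
The integrand decays faster than any power of $r$, even after differentiation in $n'$. The integral is therefore smooth in $n'$, and it contains all dependence on the interior. The singular part of $f$ is determined by the series $s$.

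\subsection{Exponentiation from twist counting}

Fix $n=e_3$ and Taylor expand $\Theta_+(x;n')$ in $q$. Consider a term $w^{N}\bar w^{\bar N}T(x)$, where $T$ is homogeneous of degree $-j$ and depends on the azimuth as $\e^{\im\sigma\arg z}$. We assign to it
\begin{equation}
\text{dimension }\ j+N+\bar N\,,\qquad \text{twist }\ \tau=j+\sigma+2\bar N\,,\qquad \text{mirror twist }\ \bar\tau=j-\sigma+2N\,.
\end{equation}
The functions $\log(r\pm x_3)$ and $|z|^{\im\alpha}$ count as $j=\sigma=0$. For a tensor, we add $+1$ to the twist of a component for each lower index $z$, and $-1$ for each lower index $\bar z$. The part of twist $\tau$ is denoted by a superscript $[\tau]$. These definitions have the following consequences:
\begin{itemize}
\item Twists add under products and contractions.
\item The derivatives $\partial_z,\partial_3,\partial_{\bar z}$ raise the twist of a scalar by $0,1,2$ respectively. Thus $\nabla$ raises twist by one, and $\int\dd x_3$ lowers it by one.
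\item The covector $q$ has twist one, and $p_3'-p$ has twist at least two.
\item A field in $\cD_d$ has twist at least $d$, because $J_3\ge-J\ge d-j$.
\end{itemize}

For the direction $n'$, equation \eqref{HJ} becomes
\begin{equation}\label{transport}
2p\,\partial_3\Theta=W-p^2+2pA_3+p^2k_{33}-\Pi^2+\im\,\nabla\cdot\Pi-2\,q\cdot\Pi+\cdots\,,
\end{equation}
and $\Theta_-$ obeys the same equation with $q=0$. Each omitted term contains one of the factors $(p_3'-p)\Pi$, $k\Pi$, $k\,(n'-n)$, $\nabla k$ or $k^2$. These have twist at least three whenever $\Theta$ has non-negative twist.

We claim that $\Theta_\pm$ do have non-negative twist. Their terms with $j=0$ come from the logarithm in \eqref{Theta}, which depends on $q$ only through $q\cdot b/r$ and $q^2$. These have twists one and two. A term with $j\ge1$ vanishes as $x_3\to\pm\infty$, so it is the integral of the right side of \eqref{transport}. That side involves only terms of $\Theta$ of lower dimension. By induction on the dimension it has twist at least one, and the claim follows.

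In \eqref{match}, the variables $w$ and $\bar w$ are replaced by $-\im\partial_z$ and $-\im\partial_{\bar z}$, which carry the same twists. A second induction therefore shows that $s$ has non-negative twist. The same holds for the mirror twist. A term of $s$ is proportional to $|pz|^{-2\im\alpha}z^{-\bar\tau/2}\bar z^{-\tau/2}$, with $\tau+\bar\tau=2j$ even. Hence
\begin{equation}\label{sform}
s\sim|pz|^{-2\im\alpha}\left[E_1\!\left(\frac1z,\frac1{\bar z}\right)+\frac1{|z|}\,E_2\!\left(\frac1z,\frac1{\bar z}\right)\right]
\end{equation}
for two formal power series $E_1$ and $E_2$. Writing $s=\e^{\im\chi}$, we define $F_1$ and $F_2$ by
\begin{equation}\label{chis}
\chi^{[0]}=-2\alpha\log p|z|+F_1(z)\,,\qquad \chi^{[1]}=\frac{F_2(z)}{|z|}\,.
\end{equation}
Then $E_1(1/z,0)=\e^{\im F_1}$ and $E_2(1/z,0)=\im F_2\,\e^{\im F_1}$.

\paragraph{Twist zero.} Here \eqref{transport} reduces to the linear equation $\partial_3\Theta_\pm^{[0]}=-(\lambda U+\omega\beta_3)^{[1]}$. In particular, $\Theta_+^{[0]}$ is independent of $q$. Equation \eqref{match} gives $\chi^{[0]}=\Theta_-^{[0]}-\Theta_+^{[0]}$, so that
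\begin{equation}\label{F1}
F_1(z)=-\int_{-\infty}^\infty\dd x_3\,\Big[\lambda\Big(U+\frac Mr\Big)+\omega\beta_3\Big]^{[1]}\,.
\end{equation}
To linear order in $U$ and $\beta$, the metric perturbation $h_{\mu\nu}$ satisfies $h_{\mu\nu}p^\mu p^\nu=2p(\lambda U+\omega\beta_3)$. Thus $\chi^{[0]}$ is precisely the twist-zero part of the linearized phase of~\cite{ACT}.

\paragraph{Twist one.} Define
\begin{equation}
\Pi_\pm=\nabla\Theta_\pm^{[0]}-A^{[1]}\,,\qquad \cV=\big(W+2pA_3+p^2k_{33}\big)^{[2]}\,.
\end{equation}
By \eqref{transport}, $\Theta_+^{[1]}$ is at most linear in $q$. It vanishes as $x_3\to+\infty$; this includes its $j=0$ term, $\alpha\,q\cdot b/p(r+x_3)$. In \eqref{match}, the factor $q$ acts on $\e^{\im\chi^{[0]}}$ and becomes $\nabla\chi^{[0]}=\Pi_--\Pi_+$. Integrating \eqref{transport} along the two half-lines gives
\begin{equation}\label{F2}
\begin{aligned}
2p\,\frac{F_2(z)}{|z|}={}&\int_{-\infty}^0\dd x_3\,\big(\cV-\Pi_-^2+\im\nabla\cdot\Pi_-\big)\\
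&+\int_0^\infty\dd x_3\,\big(\cV-\Pi_+^2+\im\nabla\cdot\Pi_+-2(\Pi_--\Pi_+)\cdot\Pi_+\big)\,.
\end{aligned}
\end{equation}
This has the form of the first correction in the eikonal expansion of potential scattering~\cite{Wallace}. Here it is exact, because all further corrections have higher twist.

\paragraph{Back to momentum space.} We transform \eqref{sform} term by term, using \eqref{FT} with $\nu=\im\alpha$ and $\nu=\frac12+\im\alpha$. This is legitimate for two reasons. Changing a term near $b=0$ changes its transform by a smooth function, and a remainder of order $|b|^{-N}$ has a transform of class $C^{N-3}$.

The result is $f_{\rm C}$ times a power series in $w,\bar w$, plus $|q|f_{\rm C}$ times another. We absorb the factor $p_3'/p=1+O(w\bar w)$ of \eqref{exact} into these series, and choose smooth functions $H_1,H_2$ that have them as Taylor series. The difference $f-f_{\rm C}(H_1+|q|H_2)$ is then $C^{N-3}$ for every $N$, which proves \eqref{main}. By \eqref{FT}, setting $\bar w=0$ retains only $E_1(1/z,0)$ and $E_2(1/z,0)$. This gives \eqref{H1} and \eqref{H2}, and completes the proof.

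\section{Vacuum backgrounds}\label{sec:vac}

We now impose the vacuum Einstein equations in $r>R$, and express both phases in terms of multipole moments. No symmetry beyond stationarity is assumed.

\subsection{Multipole moments}

Define the potential $\Omega$, vanishing at infinity, and the Ernst potential $\xi$~\cite{Ernst} by
\begin{equation}
\mathrm{curl}_\gamma\,\beta=\e^{-4U}\nabla\Omega\,,\qquad \e^{2U}+\im\Omega=\frac{1-\xi}{1+\xi}\,,\qquad \xi=\phi+\im\psi\,.
\end{equation}
Then $\xi\in\cD_1$, and the vacuum equations are
\begin{equation}\label{Ernst}
\Delta_\gamma\xi=-\frac{2\bar\xi\,\gamma^{ij}\partial_i\xi\,\partial_j\xi}{1-|\xi|^2}\,,\qquad R_{ij}(\gamma)=\frac{2\,(\partial_i\phi\,\partial_j\phi+\partial_i\psi\,\partial_j\psi)}{(1-|\xi|^2)^2}\,.
\end{equation}
The first implies $\nabla^2\xi\in\cD_5$. Since $r^{-j}Y_{J\sigma}$ is not harmonic for $J=j-2$, no such term occurs in $\xi$. Therefore
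\begin{equation}\label{multipoles}
\xi\sim\sum_{l\ge0}\frac{(-1)^l}{l!}\,(M_L+\im S_L)\,\partial_L\frac1r\quad\text{mod }\cD_3\,,
\end{equation}
where $M_L$ and $S_L$ are real symmetric trace-free tensors of rank $l$. Up to normalization, these are the Geroch-Hansen mass and current moments~\cite{SB}. For $l=0$ they are $M$ and $0$.

Contract the moments with the null vector $\epsilon=e_1+\im e_2$, and set
\begin{equation}
\phi_l=M_L\epsilon^L\,,\qquad \psi_l=S_L\epsilon^L\,,\qquad X_l=\lambda\phi_l-2\im\omega\psi_l\,,\qquad Y_l=\lambda\phi_l+2\im\omega\psi_l\,.
\end{equation}

\paragraph{Result.} \emph{With $\kappa_l=(\frac12)_l/l!$ and $N=l+l'$, the phases in \eqref{H1} and \eqref{H2} are}
\begin{equation}\label{F1vac}
F_1(z)=\sum_{l\ge1}\frac{X_l}{l\,z^l}\,,\qquad F_2(z)=\frac\pi{2p}\sum_{l,l'\ge0}\kappa_l\,\kappa_{l'}\,\kappa_N\,\frac{K_{ll'}}{z^N}\,,
\end{equation}
\emph{where}
\begin{equation}\label{Kll}
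\begin{aligned}
K_{ll'}={}&(8\omega^2-2m^2-\lambda^2)\,\phi_l\phi_{l'}+2p\lambda\,\psi_l\psi_{l'}-p^2\,\frac{(2l+1)(2l'+1)}{(N+1)(N+2)}\,(\phi_l\phi_{l'}+\psi_l\psi_{l'})\\
&-8\im\,\omega p\,\frac{l'-l}{N+1}\,\phi_l\psi_{l'}-\frac{2l+1}{2l'-1}\,X_lY_{l'}\,.
\end{aligned}
\end{equation}
\emph{On the line $w=0$, the phases are $\bar F_1(\bar z)$ and $\bar F_2(\bar z)$.}

\medskip

The series $F_1$ is the familiar linear multipole phase (cf.~\cite{TT,Zschocke} for light). If the moments grow at most exponentially with $l$, both series converge at large $z$, and \eqref{H1} and \eqref{H2} are entire functions of $w$.

\subsection{Derivation of the phases}

The twist-one parts of \eqref{multipoles} are $\phi^{[1]}=\sum\phi_l\rho_l$ and $\psi^{[1]}=\sum\psi_l\rho_l$, where
\begin{equation}
\rho_l=\frac{(-1)^l}{l!}\,\partial_z^l\frac1r=\kappa_l\,\frac{\bar z^{\,l}}{r^{2l+1}}\,.
\end{equation}
These are even in $x_3$. The twist-two parts are built from $\partial_3\rho_l$, so they integrate to zero along the line. Below, $\int$ denotes $\int_{-\infty}^\infty\dd x_3$, and inside such integrals $\phi$ and $\psi$ stand for their twist-one parts.

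Direct differentiation gives
\begin{equation}\label{ids}
\begin{gathered}
\partial_z\rho_l=-\frac{(2l+1)\bar z}{2r^2}\,\rho_l\,,\qquad \partial_3\rho_l=-\frac{(2l+1)x_3}{r^2}\,\rho_l\,,\\
\partial_{\bar z}\rho_l=-\frac{\partial_3(x_3\rho_l)}{2\bar z}\,,\qquad x_3\rho_l=-\frac{\partial_3(r^2\rho_l)}{2l-1}\,.
\end{gathered}
\end{equation}
The Beta integral gives $\int\rho_l=1/(lz^l)$ for $l\ge1$, together with
\begin{equation}\label{ints}
\begin{gathered}
I_{ll'}:=\int\rho_l\rho_{l'}=\frac{\pi\,\kappa_l\kappa_{l'}\kappa_N}{z^N|z|}\,,\\
\int\frac{\rho_l\rho_{l'}}{r^2}=\frac{2N+1}{2(N+1)}\,\frac{I_{ll'}}{|z|^2}\,,\qquad
\int\frac{x_3^2\,\rho_l\rho_{l'}}{r^4}=\frac{2N+1}{4(N+1)(N+2)}\,\frac{I_{ll'}}{|z|^2}\,.
\end{gathered}
\end{equation}
Every twist-one function of $b$ is a series in the monomials $z^{-N}|z|^{-1}$. On these, $\partial_z$ acts as multiplication by $-(2N+1)/2z$, and $\partial_z\partial_{\bar z}$ as multiplication by $(2N+1)/4|z|^2$. Both operators can therefore be inverted without ambiguity.

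Modulo $\cD_3$, we have $U=-\phi-\psi^2$ and $\Omega=-2\psi+4\phi\psi$. It follows that
\begin{align}
W-p^2&=2p\lambda\,(\phi+\psi^2)+(8\omega^2-2m^2)\,\phi^2&&\text{mod }\cD_3\,,\label{Wexp}\\
B:=\nabla\times A&=2\omega\,\big[\nabla\psi+2(\phi\nabla\psi-\psi\nabla\phi)\big]&&\text{mod }\cD_4\,.\label{Bexp}
\end{align}
We also use $\partial_zA_3-\partial_3A_z=-\im B_z$ and its complex conjugate.

\paragraph{The linear phase.} Put $X=\sum X_l\rho_l$ and $Y=\sum Y_l\rho_l$. The twist-zero transport equation and \eqref{Bexp} give
\begin{equation}\label{Pis}
\Pi_{\pm,3}=\lambda\phi^{[1]}\,,\qquad \partial_3\Pi_{\pm,z}=\partial_zX\,,\qquad \partial_3\Pi_{\pm,\bar z}=\partial_{\bar z}Y\,.
\end{equation}
The transverse components $\Pi_\pm^\perp$ are $O(x_3^{-2})$ as $x_3\to\pm\infty$. Hence $\partial_z\chi^{[0]}=\Pi_{-,z}-\Pi_{+,z}=\int\partial_zX$, which is the formula for $F_1$ in \eqref{F1vac}.

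\paragraph{Reflection symmetry.} Since $X$ and $Y$ are even in $x_3$, we have $\Pi_+^\perp(x_3)=-\Pi_-^\perp(-x_3)$. The transverse divergences in \eqref{F2} therefore cancel between the two half-lines, and $\int\partial_3\Pi_3=0$. The same symmetry combines the quadratic terms, leaving
\begin{equation}\label{F2red}
2p\,\frac{F_2}{|z|}=\int\Big(W^{[2]}-\lambda^2\phi^2+p^2k_{33}^{[2]}+2pA_3^{[2]}-\Pi_-^\perp\cdot\Pi_+^\perp\Big)\,.
\end{equation}
This expression has real coefficients, so the mirror calculation gives the complex conjugate phase. By \eqref{Wexp}, its first two terms give the first two terms of \eqref{Kll}. We treat the remaining three in turn.

\paragraph{The spatial metric.} Modulo $\cD_6$, the Ricci tensor is linear in $k$, and $2R_{33}=2\partial_3\partial_ik_{i3}-\nabla^2k_{33}-\partial_3^2k_{ii}$. Integrating \eqref{Ernst} along the line and keeping the lowest twist, we find
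\begin{equation}
\partial_z\partial_{\bar z}\int k_{33}^{[2]}=-\int\big[(\partial_3\phi)^2+(\partial_3\psi)^2\big]\,.
\end{equation}
Using \eqref{ids} and \eqref{ints}, this integrates to
\begin{equation}\label{kterm}
\int k_{33}^{[2]}=-\sum_{l,l'}\frac{(2l+1)(2l'+1)}{(N+1)(N+2)}\,(\phi_l\phi_{l'}+\psi_l\psi_{l'})\,I_{ll'}\,.
\end{equation}

\paragraph{The gravitomagnetic potential.} Equation \eqref{Bexp} gives $\partial_z\int A_3^{[2]}=-4\im\omega\int(\phi\,\partial_z\psi-\psi\,\partial_z\phi)$. By \eqref{ids} and \eqref{ints}, we have $\int(\rho_l\partial_z\rho_{l'}-\rho_{l'}\partial_z\rho_l)=\frac{l'-l}{N+1}\,\partial_zI_{ll'}$. Therefore
\begin{equation}\label{Aterm}
\int A_3^{[2]}=-4\im\omega\sum_{l,l'}\frac{l'-l}{N+1}\,\phi_l\psi_{l'}\,I_{ll'}\,.
\end{equation}

\paragraph{The iterated deflection.} Reflection symmetry gives $\int\Pi_-^\perp\cdot\Pi_+^\perp=4\int\Pi_{-,z}\Pi_{+,\bar z}$. From \eqref{ids} and \eqref{Pis},
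\begin{equation}
\Pi_{+,\bar z}=\frac{Y_0-x_3Y}{2\bar z}=\partial_3Z\,,\qquad Z=\frac1{2\bar z}\Big(Y_0\,x_3+\sum_{l'}\frac{Y_{l'}\,r^2\rho_{l'}}{2l'-1}\Big)\,.
\end{equation}
The function $Z$ vanishes as $x_3\to+\infty$. It grows linearly as $x_3\to-\infty$, where $\Pi_{-,z}=O(x_3^{-2})$. We can thus integrate by parts without boundary terms. The term $Y_0x_3$ then drops out by parity, and
\begin{equation}\label{Piterm}
\int\Pi_-^\perp\cdot\Pi_+^\perp=-4\int Z\,\partial_zX=\sum_{l,l'}\frac{2l+1}{2l'-1}\,X_lY_{l'}\,I_{ll'}\,.
\end{equation}
Substituting \eqref{kterm}, \eqref{Aterm} and \eqref{Piterm} into \eqref{F2red} proves \eqref{Kll}.

\subsection{Multipoles from the amplitude}

These formulae can be inverted at a single energy. The leading singularity of $f$ gives $\alpha$, and hence $M$. The highest harmonics of the higher orders give the coefficients of $H_1|_{\bar w=0}$. Undoing $\cB_{\im\alpha}$ and taking a logarithm then gives
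\begin{equation}
X_l=(\lambda M_L-2\im\omega S_L)\,\epsilon^L\,.
\end{equation}
Incident directions correspond one-to-one to null vectors $\epsilon$ up to scale, and $X_l$ is a binary form of degree $2l$ in the spinor of $\epsilon$. Any $2l+1$ distinct directions therefore determine the complex tensor $\lambda M_L-2\im\omega S_L$. Its real and imaginary parts give both moments of order $l$. The reconstruction is exact, and it never requires solving the nonlinear field equations.

\section{Kerr background}\label{sec:Kerr}

\subsection{The phases for Kerr}

Let $a$ be the spin vector per unit mass. Introduce oblate spheroidal coordinates on flat space, with radius $\varrho$ defined by $\varrho^4-(r^2-a^2)\varrho^2=(a\cdot x)^2$. We identify their angles with the Boyer-Lindquist angles, and $\varrho+M$ with the Boyer-Lindquist radius. With $\Sigma=\varrho^2+(a\cdot x)^2/\varrho^2$ and $D=\sqrt{\varrho^2+a^2}$, the Kerr metric takes the form \eqref{metric} with
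\begin{equation}
\begin{gathered}
\xi=\frac{M}{\sqrt{(x-\im a)^2}}\,,\qquad \beta=\frac{2M(\varrho+M)}{\Sigma-M^2}\,\frac{a\times x}{D^2}\,,\\
k=\Big(\frac{\Sigma-M^2}{D^2-M^2}-\frac{\Sigma}{D^2}\Big)\dd\varrho^2-M^2\,\dd\mathbf e\cdot\dd\mathbf e\,,\qquad \mathbf e=\frac xD+\frac{(a\cdot x)\,a}{\varrho D(\varrho+D)}\,.
\end{gathered}
\end{equation}
Here $\mathbf e$ is the unit vector with the spheroidal angles.

These fields are rotationally covariant, and analytic in $M/r$ and the vector $a/r$ near zero. A term of order $M^d$ and of degree $J$ in $a$ has degree $-(d+J)$ in $x$, and angular momentum at most $J$. It therefore lies in $\cD_d$. Since $k=O(M^2)$, the conditions \eqref{adapted} hold.

The moments are $\phi_l\pm\im\psi_l=M(\mp c)^l$, where $c=a_2-\im a_1$ is the complex coordinate of the transverse vector $a\times n$. Hence
\begin{equation}
X_l=\alpha_+c^l+\alpha_-(-c)^l\,,\qquad Y_l=\alpha_-c^l+\alpha_+(-c)^l\,,\qquad \alpha_\pm=\frac{M\omega(1\pm v)^2}{2v}\,,
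\end{equation}
and
\begin{equation}\label{F1Kerr}
\e^{\im F_1}=(1-c/z)^{-\im\alpha_+}\,(1+c/z)^{-\im\alpha_-}\,.
\end{equation}
The corresponding phase is the one used in~\cite{ACT}, with $a_\perp$ there read as $a\times n$.

To sum $F_2$, define $\cG(y)=\sum\kappa_l\kappa_{l'}K_{ll'}(y/c)^N$ and $Q=\sqrt{1-y^2}$. We use
\begin{equation}\label{sums}
\sum_l\kappa_ly^l=\frac1{(1-y)^{1/2}}\,,\quad \sum_l(2l+1)\kappa_ly^l=\frac1{(1-y)^{3/2}}\,,\quad \sum_l\frac{\kappa_ly^l}{2l-1}=-(1-y)^{1/2}\,,
\end{equation}
and produce the denominators $N+1$ and $N+2$ by integrating in $y$. The first, second and fifth terms of \eqref{Kll} each contain a multiple of $Q^{-2}$. These cancel, because $\alpha_+\alpha_-=M^2(\lambda^2/4-\omega^2)$. What remains is
\begin{equation}\label{GKerr}
\cG(y)=M^2\left[\frac{8\omega^2+4p^2-\lambda^2}{2Q}-\frac{p^2}{1+Q}+\frac{4\omega p\,y}{Q(1+Q)}\right]+\frac{\alpha_+^2(1+y)^2+\alpha_-^2(1-y)^2}{Q^3}\,.
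\end{equation}
Since $\int_0^{\pi/2}\sin^{2N}\theta\,\dd\theta=\frac\pi2\kappa_N$, we arrive at
\begin{equation}\label{F2Kerr}
F_2(z)=\frac1p\int_0^{\pi/2}\dd\theta\;\cG\Big(\frac{c\sin^2\theta}{z}\Big)\,.
\end{equation}

\subsection{The amplitude on Kerr}

The map $z^{-\nu-j}\mapsto(-\im w)^j/(\nu)_j$ that underlies $\cB_\nu$ turns $\partial_z$ into $\im w$. It therefore turns the shift $z\to z+c$ into the factor $\e^{\im wc}$. Applying it to
\begin{equation}
z^{-\im\alpha}\,\e^{\im F_1}=\sum_{j\ge0}\frac{(\im\alpha_+)_j}{j!}\,(2c)^j\,(z+c)^{-\im\alpha-j}
\end{equation}
gives
\begin{equation}\label{H1Kerr}
H_1\big|_{\bar w=0}=\e^{\im wc}\;{}_1F_1(\im\alpha_+;\,\im\alpha;\,-2\im wc)\,.
\end{equation}
On the other line, $wc$ is replaced by $\bar w\bar c$. The two cases combine into \eqref{introKerr}. The coefficient $H_2$ follows from \eqref{H2}, \eqref{F1Kerr} and \eqref{F2Kerr}.

\paragraph{Checks.} As $M\to0$ at fixed $a$, equation \eqref{H1Kerr} gives $\alpha H_1\simeq\alpha_+\e^{-\im wc}+\alpha_-\e^{\im wc}$. This is the known exponential residue of the tree amplitude~\cite{GOV}.

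Expanding \eqref{F2Kerr} in the spin gives
\begin{equation}\label{F2exp}
F_2=\frac{\pi M^2p}{v^2}\left[\frac{3(4+v^2)}4+\frac{2+3v^2}{2v}\,\frac cz+\frac{3(8+72v^2+15v^4)}{128\,v^2}\,\frac{c^2}{z^2}+\cdots\right].
\end{equation}
At leading order in $M$, the first term contributes $6\pi^2M^3(5\omega^2-m^2)/|q|$ to $\mathcal M$. This is the one-loop triangle in the probe limit~\cite{DHRV}. For a prograde equatorial orbit we have $c/z=-|a|/|b|$. Adding the mirror of the second term, the deflection angle $-p^{-1}\partial\chi/\partial|b|$ at order $M^2$ is
\begin{equation}
\pi M^2\left[\frac{3(4+v^2)}{4v^2|b|^2}-\frac{2(2+3v^2)\,|a|}{v^3|b|^3}\right]+O(a^2)\,,
\end{equation}
in agreement with the geodesic result~\cite{VSB}.

Translation invariance tests \eqref{Kll} at every order. A Schwarzschild metric centred at $z=z_0$ has $\phi_l=Mz_0^l$ and $\psi_l=0$. The sums \eqref{sums} then give
\begin{equation}
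\sum_{l+l'=N}\kappa_l\kappa_{l'}K_{ll'}=M^2\big(8\omega^2-2m^2-\tfrac12p^2\big)\,z_0^N\,.
\end{equation}
Thus $F_2/|z|\propto(z-z_0)^{-1/2}\bar z^{-1/2}$, which is the twist-one part of $1/|z-z_0|$, as required.

\paragraph{Poles.} By \eqref{double}, the KLT-like bilinear of~\cite{ACT} equals $f_{\rm C}$ times the product of \eqref{H1Kerr} and its mirror, plus an entire function of $q$. For generic $\alpha$, this product is regular when $\im\alpha_\pm$ is a positive integer. The poles found at these values in~\cite{ACT} therefore belong to the entire term. In the exact amplitude, that term is replaced by $f_{\rm reg}$, which depends on the interior. By contrast, 't~Hooft's factor $\Gamma(1-\im\alpha)$ multiplies the leading singularity for every value of the spin.

\section{Discussion}\label{sec:disc}

The eikonal amplitude of~\cite{ACT} gives the coefficient of $(-t)^{-1+\im\alpha}$ on the cone $t=0$ exactly, on the nonlinear space-time and for arbitrary multipoles. This is the sense in which its all-orders spin dependence holds for a physical black hole. The exactness does not extend to the whole singular part: \eqref{F2exp} shows that $H_2(0)\ne0$, whereas \eqref{double} has no such term. Equations \eqref{H2} and \eqref{Kll} supply the missing coefficient on $t=0$.

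\paragraph{Scope.} Our results concern a scalar probe on a fixed background, at frequencies where the scattering states exist. They do not prove the conjecture of~\cite{ACT} that relates this problem to $2\to2$ scattering at finite mass ratio. The restriction to complex $t=0$ is defined through Taylor series. We have not shown that $H_1$ and $H_2$ can be chosen analytic away from that cone.

\paragraph{Higher twist.} The terms of $H_1$ and $H_2$ that are proportional to $w\bar w$ have twist at least two. They are determined by the recursion \eqref{HJ}, \eqref{match}, but we have not summed them. Twist two requires the field equations to cubic order.

\paragraph{Spinning probes.} The twist counting uses only homogeneity and rotations about the beam. We therefore expect analogous results for photons and gravitons, which would give all-order constraints on the expansions of~\cite{Carmi,BCPSS}. We have not established this.

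\appendix

\section{Expansion of the superposed out-waves}\label{app}

We prove \eqref{expansion}. Write $V(x,q)=\e^{\im(p_3'-p)x_3}u_+(x;n')$, so that
\begin{equation}
\tilde u=\int\frac{\dd^2q}{(2\pi)^2}\,\e^{\im q\cdot b}\,\zeta\,\hat s\,V\,.
\end{equation}
All $q$-derivatives of $u_+$ are bounded at large $r$. The distribution $\hat s$ is smooth for $q\ne0$ and decays rapidly at large $q$. It obeys $|\partial^\mu\hat s|\le C_\mu|q|^{-2-|\mu|}$. Near $q=0$ it is a multiple of the homogeneous distribution $|q|^{-2+2\im\alpha}$ plus an integrable function. On test functions that vanish at $q=0$, it therefore acts by an absolutely convergent integral.

Split the integral with a smooth cutoff at $|q|\sim r^{-3/4}$. In the outer part, the phase $q\cdot b+p_3'x_3$ has gradient $b-x_3q/p_3'$, whose length is at least $r/2$ for $x\in\cC$. Each integration by parts gains a factor of order $(r|q|)^{-1}\lesssim r^{-1/4}$. The outer part thus decays faster than any power of $r$.

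In the inner part we have $|\partial_q^\mu V|\le C_\mu r^{|\mu|/2}$, because $p_3'-p=O(q^2)$. Replacing $V$ by its Taylor polynomial of degree $N-1$ makes an error bounded by a multiple of
\begin{equation}
r^{N/2}\int_{|q|\lesssim r^{-3/4}}\dd^2q\;|q|^{N-2}=O(r^{-N/4})\,.
\end{equation}
In each polynomial term, the cutoffs can be removed by the same integration by parts. The integral of $\e^{\im q\cdot b}q^\mu\hat s$ then gives $(-\im\partial_b)^\mu s$, which is \eqref{expansion}. The term labelled by $\mu$ is $O(r^{-|\mu|/2})$, so only finitely many terms contribute at each degree.

Finally, an $x$-derivative of $\tilde u$ replaces $u_+$ by $(\nabla+\im pn'-\im pn)u_+$, which obeys the same bounds. The expansion can therefore be differentiated term by term. In axes that move with $n$, the functions $s$ and $u_+$ depend smoothly on $n$ with the same bounds, so this also holds for $n$-derivatives.

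\end{document}
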